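# Single-Criteria Connected Metric $r$-Dominating Set Problem via a One-Component Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph with edge lengths and vertex weights, the *connected metric $r$-dominating set problem* asks for a lightest connected set of vertices that comes within distance $r$ of every vertex. Without the connectivity requirement, Browne and Chang recently gave an $O(1)$-approximation on planar graphs for arbitrary $r$. With it, the task is a group Steiner tree problem whose groups are overlapping balls, and the best ratio we know of in the literature is polylogarithmic.

We give the first $O(1)$-approximation for the vertex-weighted connected metric $r$-dominating set problem on planar graphs. It runs in expected polynomial time. The radius is part of the input and is not relaxed. More generally, every vertex may pay its own nondecreasing function of its distance from the solution. The proof has two ingredients.

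1. A dynamic program finds a connected set $W$ of cost at most twice the optimum, provided that only one prescribed component of $G-W$ has to be served. A parity argument certifies that this whole component is served.
2. A round-or-cut procedure uses this program as its separation oracle. Each round pays a constant times the fractional cost that remains, and eliminates half of that cost.

## 1 Introduction

Many covering problems come with a requirement that the chosen sites form a network. A transit line has to pass near every home, and the backbone of a wireless network has to pass near every device. In graph terms, one wants a connected subgraph that meets a given distance ball around every vertex.

**Domination with connectivity.** For balls of radius one in an unweighted metric, this is the classical *connected dominating set problem* [GK98]. At this radius the two requirements can be met one after the other. Every vertex is adjacent to the optimal solution, so a cheap dominating set can be cheaply completed to a connected one. Planar graphs admit a constant approximation for vertex-weighted Steiner tree [DHK14], and even an approximation scheme for weighted connected dominating set [CCK+16].

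**Unbounded radius.** For $r$-domination with unbounded $r$ and no connectivity, planar graphs admit bicriteria approximation schemes, which enlarge the radius [FKS19]. They also admit a single-criteria quasi-polynomial-time approximation scheme [PLW18]. Browne and Chang [BC26] gave a single-criteria $O(1)$-approximation in polynomial time, by contracting Voronoi cells and bounding the shallow cell complexity of balls.

These results do not carry over to the connected problem, because dominating first and connecting afterwards fails for larger radii. Take $r=2$ and a unit-length path with vertex weights $0,M,1,M,0$. The middle vertex is a connected solution of weight $1$. The cheapest $2$-dominating set consists of the two ends, and connecting them costs $2M+1$.

The connected problem is an instance of *group Steiner tree*, with one group per ball. For arbitrary groups, no ratio $\log^{2-\varepsilon} n$ is possible even on trees, unless NP has quasi-polynomial Las Vegas algorithms [HK03]. On vertex-weighted planar graphs, Chekuri, Jain, Kulkarni, Zheng, and Zhu [CJK+24] achieve $O(\log^3 n)$. An approximation scheme is known when the weights are on edges and the groups lie on distinct faces [BDHM16]. Balls, however, can overlap heavily and pierce one another. We know of no constant ratio for unbounded $r$, even with unit weights and unit lengths.

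**Our contribution.** We obtain a constant ratio for a more general problem, which we call *Connected Service*. The input is a planar graph $G=(V,E)$ with the following data, all with values in $\mathbb Z_{\ge0}\cup\{\infty\}$:

- a weight $w(v)$ for each vertex;
- a length for each direction of each edge, defining a shortest-path distance $d$;
- a nondecreasing, polynomial-time computable function $f_v$ for each vertex.

The goal is to find a nonempty set $S\subseteq V$ that induces a connected subgraph and minimizes
$$\operatorname{cost}(S)=w(S)+\sum_{v\in V} f_v\big(d(S,v)\big).$$
The weights need not be related to the lengths.

> **Theorem 1.** There is an absolute constant $C$ and a randomized algorithm that runs in expected polynomial time and always returns a $C$-approximation for Connected Service on planar graphs. In particular, for every radius $r$, it computes a connected $r$-dominating set whose weight is at most $C$ times the optimum.

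The second statement is the case where $f_v$ is $0$ up to distance $r$ and $\infty$ beyond. The constant and the degree of the polynomial are both large. Theorem 1 is the connected counterpart of the main theorem of [BC26], and neither statement is a special case of the other.

### 1.1 Techniques

**Challenge 1: Searching for the tree.** Extend a spanning tree of the optimal solution by the shortest paths in its Voronoi cells, and cut the sphere along the resulting spanning tree of $G$. What remains is a triangulated disk, which invites dynamic programming. But a polynomial-size table cannot remember that the two sides of the cut belong together. It may realize them by different paths, and the vertices between those paths go unserved. Vertex weights add a difficulty: a vertex of high degree occurs many times on the boundary of the disk, and we cannot pay for every occurrence.

Our table records a constant number of *promises* to build paths directed away from the root. Each vertex is paid for through its parent edge, once on each side. We accept that the two sides may disagree, but we track one bit: whether a fixed face has been covered an odd number of times. This parity can change only across edges of the set $W$ that we build. So one bit certifies that an entire component of $G-W$ is served.

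**Challenge 2: From one component to all.** The certified component could be tiny. To prevent this, we use a fractional solution $x$ as a second metric and split the graph into regions of small $x$-radius. Buying the boundaries of the regions costs a constant times the fractional cost, and it makes the regions independent.

Within a region, every vertex has a *probe* of small $x$-value that links it to a center. We penalize the dynamic program for touching probes. The fractional solution pays little penalty. So either the dynamic program also pays little and serves much of the region, or it exhibits a valid inequality that the fractional solution violates. The ellipsoid method handles the second case.

## 2 Terminology and the One-Component Relaxation

An instance is *normal* if it has the following form.

- $G$ is a simple plane triangulation on $n\ge4$ vertices, with a root $s$.
- All lengths are positive and finite.
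- The weights $w(v)$ and the costs $f(u,v)$ of serving $v$ from $u$ are nonnegative rationals, with $f(v,v)=0$ and
$$d(u,v)\le d(u',v)\ \Longrightarrow\ f(u,v)\le f(u',v).\tag{1}$$

A *solution* is a set $S\ni s$ that induces a connected subgraph. We write $f(S,v)=\min_{u\in S}f(u,v)$, so that $\operatorname{cost}(S)=w(S)+\sum_v f(S,v)$. The least cost of a solution is $\mathrm{opt}$. Appendix A reduces Theorem 1 to normal instances.

Section 3 solves the following relaxation.

> **Theorem 2 (One Component).** Given a normal instance with $w(s)=0$ and a vertex $o$, one can compute in polynomial time a solution $W$ such that
> $$w(W)+\sum_{v\in K}f(W,v)\le 2\,\mathrm{opt}.$$
> Here $K$ is the component of $G-W$ containing $o$, and $K=\emptyset$ if $o\in W$.

Next we consider points $(x,y)\in\mathbb R^V\times\mathbb R^V$. The point of a solution $S$ has $x$ equal to the indicator vector of $S$, and $y_v=f(S,v)$. A *valid inequality* is an inequality $a\cdot x+b\cdot y\ge\tau$, with $a,b\ge0$, that holds at the point of every solution. The *mass* of a vertex is
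$$\mu(v)=w(v)\,x_v+y_v .$$
For a vertex set $A$, we write $x(A)$ and $\mu(A)$ for the corresponding sums. Section 4 proves the rounding theorem.

> **Theorem 3 (Round or Cut).** There is an absolute constant $C_1$ with the following property. Given a normal instance and a rational point $(x,y)$ with positive coordinates, one can find in expected polynomial time either a valid inequality violated by $(x,y)$, or a solution of cost at most $w(s)+C_1\,\mu(V)$.

### 2.1 Applications

Theorem 1 gives an $O(1)$-approximation for each of the following problems on planar graphs.

*Group Steiner tree with ball groups.* Give every client $v$ its own radius $r_v$, and set $f_v\equiv0$ at all other vertices. The groups are then arbitrary balls of a directed metric. This includes the vertex-weighted problem with groups on distinct faces: place a client of infinite weight and radius $1$ in each such face, join it to its group by unit-length edges, and make all other lengths infinite.

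*Covering trees and tours.* Suppose the costs are on edges. Subdivide each edge $uv$ by a vertex $m$ that carries its cost. Give the arcs into $m$ length $0$, and let the arcs $mv$ and $mu$ inherit the lengths of $uv$ and $vu$. Distances between old vertices are unchanged, and $m$ serves no old vertex better than either of its neighbors does. So we can approximate the cheapest tree that passes within $r_v$ of every client $v$. Doubling the tree approximates the cheapest such closed walk, which is the covering salesman problem [CS89].

*Penalties and connection costs.* A finite step in $f_v$ gives the prize-collecting problem. Taking $f_v(t)=a_v t^p$ gives connected facility location with any fixed power $p$ of the distance, where every vertex of the network is a facility.

### 2.2 Related Work and Sources of the Ideas

In the Euclidean plane, constant ratios are known for tours that visit disks [DT17] or disjoint connected regions [Mit10]. Friggstad and Mousavi [FM23] use shortest-path separators to approximate planar directed Steiner tree within $O(\log n)$. Their recursion halves the number of terminals, which costs a logarithmic factor. Ours halves the fractional cost.

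Several of our tools have earlier origins.

- The Voronoi partition of a solution is central to [BC26]. Marx and Pilipczuk [MP15] use its shortest paths as succinct boundaries of subproblems.
- Cutting a planar graph open along a tree appears in [BKM09].
- Our promises are modeled on the recursive decompositions of planar graphs into vertical paths [PS21, DJM+20].
- Enforcing coverage by cancelling boundaries is reminiscent of the triangulation program of Dantzig, Hoffman, and Hu [DHH85].
- Buying the boundaries of a planar decomposition follows Klein [Kle08]. The decompositions we use descend from [KPR93].
- The round-or-cut method comes from [CFLP00, ASS17].

## 3 Solving the One-Component Relaxation

Fix a face $\varphi_o$ incident to $o$. For every vertex $u$, fix a tree $T_u$ of shortest paths out of $u$.

A *label* is a pair of vertices $(v,u)$, read as "$v$ is served by $u$". We call $v$ its *position* and $u$ its *owner*. Its *spoke* $\sigma(v,u)$ is the edge set of the path from $u$ to $v$ in $T_u$. The labels form a digraph $L$ with two kinds of arcs:

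- a *building arc* $(u,u)\to(v,v)$ of price $w(v)$, whenever $u$ and $v$ are adjacent;
- a *service arc* $(v',u)\to(v,u)$ of price $0$, whenever $v'$ is the parent of $v$ in $T_u$.

A *polygon* is a closed sequence of labels $a_0,a_1,\dots,a_t=a_0$, called *corners*, in which consecutive corners are joined by *sides*. Labels may repeat, and we allow $t=0$. A side is of one of two types. A *solid* side joins corners with adjacent positions and stands for that edge of $G$. A *promise* $a\Rightarrow b$ joins any two corners and is directed from one to the other.

A *state* is a polygon with at most $29$ sides, together with one bit. There are five moves. The first three keep the bit unchanged, and only Pave and Close have a price.

- **Subdivide.** Replace a promise $a\Rightarrow b$ by $a\Rightarrow p\Rightarrow b$, for any label $p$.
- **Sprout.** At a corner $p$, insert the detour $p\Rightarrow q\Leftarrow p$, for any label $q$.
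- **Pave.** If a promise $a\Rightarrow b$ is an arc of $L$, make it solid and pay the price of that arc.
- **Cut.** Join two corners with adjacent positions by a solid side. This splits the polygon into two, each with a copy of the new side. Choose their bits to sum to the old bit modulo $2$.
- **Close.** Suppose the polygon consists of three solid sides that bound a face $\varphi$, and its bit is $1$ exactly when $\varphi=\varphi_o$. Remove the polygon and pay $f(u,v)/\deg(v)$ for each corner $(v,u)$.

A *derivation* starts from the polygon with the single corner $(s,s)$, no sides, and bit $1$. It applies finitely many moves, producing only states, until no polygon remains. Its *price* is the total paid.

> **Lemma 4 (Soundness).** Given a derivation, let $W$ consist of $s$ and all $v$ such that a building arc into $(v,v)$ is paved. Then $W$ is a solution, and $w(W)+\sum_{v\in K}f(W,v)$ is at most the price of the derivation.

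*Proof.* Every promise is eventually subdivided or paved. By backward induction, each promise $a\Rightarrow b$ is therefore realized by a directed walk of paved arcs from $a$ to $b$. A new label appears as a corner only at the head of a promise whose tail is an older corner. By forward induction, every corner is reachable from $(s,s)$ along paved arcs.

A walk in $L$ from $(s,s)$ consists of building arcs followed by service arcs, and service arcs preserve the owner. So the owner of every corner lies in $W$ and is connected to $s$ in $G[W]$. Every vertex of $W$ owns a corner, so $W$ is a solution. Since $w(s)=0$, the Pave moves pay at least $w(W)$.

To account for service, treat edge sets as vectors over $\mathbb F_2$. For a polygon $P$ define
$$\partial P=\sum_{\text{solid sides }e}e\;+\sum_{\text{promises }a\Rightarrow b}\big(\sigma(a)+\sigma(b)\big).$$
Consider the sum of $\partial P$ over all current polygons. It is zero at the start and at the end of the derivation. The moves affect it as follows.

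- Subdivide, Sprout, and Cut add each new term twice, so they do not change it.
- Paving a service arc does not change it, because the two spokes differ by exactly the paved edge.
- Paving a building arc adds one edge of $G[W]$.
- Close adds the boundary of the closed face.

Hence the boundaries of all closed faces, counted with multiplicity, sum to a set of edges of $G[W]$. In other words, the two faces at any edge outside $G[W]$ are closed equally often modulo $2$.

The bits ensure that $\varphi_o$ is closed an odd number of times. Suppose $o\notin W$. Since $K$ is connected, every face incident to $K$ can be reached from $\varphi_o$ by crossing only edges with an end in $K$. So every such face is closed at least once. For $v\in K$, each of the $\deg(v)$ faces at $v$ then pays at least $f(W,v)/\deg(v)$ for its corner at $v$. The Close moves thus pay at least $\sum_{v\in K}f(W,v)$. ∎

> **Lemma 5 (Completeness).** For every solution $S$ there is a derivation of price at most $2w(S)+\sum_v f(S,v)$.

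*Proof.* We build a spanning tree from $S$, cut along it, and derive the resulting disk recursively.

*The tree.* Let the owner of $v$ be the vertex $u\in S$ minimizing $d(u,v)$, with ties broken by a fixed order on $S$. Vertices of $S$ own themselves. If $u$ owns $v\ne u$, then $u$ also owns the parent $v'$ of $v$ in $T_u$, because a vertex preferred to $u$ at $v'$ would also be preferred at $v$.

Take a spanning tree of $G[S]$ rooted at $s$. Attach every $v\notin S$ to its parent in $T_u$, where $u$ is its owner. This gives a spanning tree $T$ of $G$. From now on, each vertex stands for the label formed with its owner. Every edge of $T$, directed away from $s$, is then an arc of $L$, and these arcs have total price $w(S)$. A path of $T$ is *vertical* if it runs from an ancestor down to a descendant.

*The disk.* Walk around $T$ in the embedding, obtaining a depth-first traversal $s=v_0,v_1,\dots,v_m=s$ with $m=2n-2$. Cutting the sphere along $T$ yields an $m$-gon $\Pi$. We call its vertices *nodes* and number them $0,\dots,m$, where nodes $0$ and $m$ coincide. We call its sides *steps*. Each edge of $T$ gives two steps.

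The edges outside $T$ are diagonals that triangulate $\Pi$. The triangles are the faces of $G$, and adjacency across diagonals makes them a tree. A *piece* is the union of the triangles in a subtree. Its boundary consists of steps and diagonals.

The *breakpoints* of a piece are the ends of its boundary diagonals, together with node $0$ if the piece contains it. They divide the boundary steps into *runs*. In a run from node $i$ to node $j$, the edges traversed exactly once form the path of $T$ between $v_i$ and $v_j$.

A polygon *describes* a piece if it arises from the boundary of the piece as follows. Each diagonal becomes a solid side. For each run, its path in $T$ is divided into vertical subpaths, and each subpath becomes a promise directed downward. A run whose path has no edges shrinks to a single corner. In particular, the starting polygon describes $\Pi$.

*The recursion.* Suppose a polygon with at most $20$ sides describes a piece, and its bit records whether the piece contains $\varphi_o$. We claim that it can be eliminated by moves that pave each boundary step once and close each triangle once. We use induction on the number of triangles.

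Give every side a *home* triangle in the piece. The home of a solid side is the triangle at its diagonal. For a promise, choose one edge of its vertical path, and take the triangle at the unique step of the run that traverses this edge. Choose a centroid triangle $\varphi$, so that each of the at most three pieces left after removing $\varphi$ is home to at most $10$ sides.

We make the three nodes of $\varphi$ into breakpoints, one at a time. Suppose such a node $k$ lies strictly inside a run from $i$ to $j$. Let $p$ be the common vertex of the three paths of $T$ among $v_i$, $v_j$, and $v_k$. The traversal is depth-first, so $v_k$ is a descendant of the lowest common ancestor of $v_i$ and $v_j$. Hence $p$ is an ancestor of $v_k$, possibly $v_k$ itself.

If $p$ is interior to the path of a promise of this run, Subdivide that promise at $p$. If $p\ne v_k$, Sprout $p\Rightarrow v_k\Leftarrow p$. The runs from $i$ to $k$ and from $k$ to $j$ are now both described correctly. Each node adds at most three sides, so the polygon has at most $29$ sides.

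Now Cut along each side of $\varphi$ that is interior to the piece, and set each bit according to whether its part contains $\varphi_o$. A Cut produces no polygon larger than the one it splits. In the polygon left for $\varphi$, every side is either solid or a promise for a single step. Pave these promises and Close $\varphi$.

The other polygons describe the smaller pieces, and it remains to bound their sizes. When a promise is subdivided, let the part containing its chosen edge inherit its home. When a run is split, a chosen edge lies on the path of exactly one of the two new runs, namely the one containing its step. So every old side ends up with the piece that contains its home. Each smaller polygon therefore has at most $10$ old sides, at most $9$ new promises, and one side from the Cut. That is at most $20$ sides, which proves the claim.

Applied to $\Pi$, the claim gives a derivation that paves each edge of $T$ twice and closes each face once. By (1), its price is $2w(S)+\sum_v f(S,v)$. ∎

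*Proof of Theorem 2.* There are $n^{O(1)}$ states and moves. The least price of eliminating a state is the minimum, over all moves, of the price of the move plus the least prices of the at most two resulting states. Prices are nonnegative, so Knuth's generalization of Dijkstra's algorithm [Knu77] solves these equations in polynomial time. It also selects an optimal move for each state of finite value, in such a way that following the selected moves terminates.

The resulting derivation may be long, but the set of moves it uses, and hence $W$, can be found by a search over the states. By Lemma 5 its price is at most $2\,\mathrm{opt}$. Lemma 4 completes the proof. ∎

## 4 Rounding a Fractional Solution

Fix a normal instance and a rational point $(x,y)$ with positive coordinates. A *stage* is a pair $(F,U)$, where $F$ is a solution and $U$ is a union of components of $G-F$. Here $F$ has been bought, and the service of $U$ has not yet been paid for. The key lemma, proved in Section 4.2, makes progress from any stage.

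> **Lemma 6 (One Round).** There is an absolute constant $C_0$ with the following property. Given a stage $(F,U)$, one can find in expected polynomial time either a valid inequality violated by $(x,y)$, or a stage $(F',U')$ with $F\subseteq F'$ and $U'\subseteq U$ such that
> $$w(F'\setminus F)+\sum_{v\in U\setminus U'}f(F',v)\le C_0\,\mu(U)\qquad\text{and}\qquad \mu(U')\le\tfrac12\,\mu(U).$$

*Proof of Theorem 3.* Start with $F=\{s\}$ and $U=V\setminus\{s\}$, and apply Lemma 6 repeatedly. Stop if it returns an inequality. All masses are positive, so otherwise $U$ shrinks in every round and is empty after at most $n$ rounds. Service costs only decrease as $F$ grows. The final solution therefore costs at most $w(s)+C_0\,\mu(V)\,(1+\frac12+\frac14+\cdots)$, and we may take $C_1=2C_0$. ∎

### 4.1 Regions and Probes

We use strong-diameter padded decompositions, in the following form.

> **Theorem 7 ([AGG+19]; see also [Fil19]).** There is an absolute constant $\beta$ with the following property. Given an undirected planar graph with positive edge lengths and a number $\Delta>0$, one can sample in polynomial time a partition of its vertices into *clusters* such that:
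>
> - every cluster induces a connected subgraph whose own diameter is at most $\Delta$;
> - for every vertex $v$ and every $t\ge0$, the ball of radius $t$ around $v$ meets more than one cluster with probability at most $\beta t/\Delta$.

> **Lemma 8.** Given a stage $(F,U)$, one can compute in expected polynomial time a set $Z\subseteq U$ and a partition of $U$ into *regions* with the following properties.
>
> **(a)** $F\cup Z$ is a solution, and $w(Z)\le(64\beta+32)\,\mu(U)$.
>
> **(b)** Every edge leaving a region has an end in $F\cup Z$.
>
> **(c)** Every region $R\not\subseteq Z$ comes with a center $o\in R$ and, for each $v\in R$, a *probe* $P_v\subseteq R$ with $x(P_v)\le\frac18$. If a solution $W$ avoids $P_v$, then $v$ and $o$ lie in the same component of $G-W$.

*Proof.* Give each edge $uv$ of $G[U]$ the auxiliary length $\max(x_u,x_v)$. Apply Theorem 7 to each component of $G[U]$ with $\Delta=\frac1{32}$.

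*Regions.* For a cluster $Q$, let $Q^+$ be the set of vertices $v$ such that every path in $G$ from $s$ to $v$ meets $Q$. Its complement is the component of $G-Q$ containing $s$. So both $Q^+$ and its complement are connected. Every vertex outside $U$ can reach $s$ without meeting $U$, so $Q^+\subseteq U$.

Any other cluster $Q'$ is connected and avoids $Q$, so it is either contained in $Q^+$ or disjoint from it. If $Q'\subseteq Q^+$, then $Q'^+\subseteq Q^+$. Suppose instead that $Q'$ avoids $Q^+$ and $Q$ avoids $Q'^+$. Then the connected set $Q^+$ lies in the component of $G-Q'$ containing $s$, so $Q^+$ and $Q'^+$ are disjoint.

Thus the sets $Q^+$ are nested or disjoint. Let the regions be the maximal ones. They partition $U$, and each is a union of clusters.

*Guards.* An edge leaving a region ends either in $F$ or in another region. In the first case, its *guard* is its end in $F$. In the second case, its guard is an end with larger $x$-value. Let $Z$ consist of all guards in $U$, together with every vertex $o$ that forms a region by itself and has $x_o>\Delta$. This gives (b).

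If $v\in U$ is a guard, then the auxiliary ball of radius $x_v$ around $v$ meets two clusters. So the expected weight of the guards in $U$ is at most $32\beta\,\mu(U)$. We resample until their weight is at most twice this bound, which takes at most two trials in expectation. The other vertices of $Z$ weigh at most $32\,\mu(U)$ in total.

For connectivity, recall that a region $R$ and its complement are both connected. Hence the edges leaving $R$ form a cycle in the dual graph. Consecutive edges of this cycle lie on a common triangle, so their guards are equal or adjacent. The guards of these edges therefore form a connected set.

Adjacent regions share an edge, and hence a guard. A path from $R$ to $s$ passes through a sequence of adjacent regions and then leaves $U$ along an edge whose guard lies in $F$. So all guards are connected to $F$ within $F\cup Z$. Every other vertex of $Z$ is adjacent to a guard. This proves (a).

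*Probes.* Let $R=Q^+$ be a region not contained in $Z$. Choose any $o\in Q$ and a shortest-path tree $B$ of $G[Q]$ rooted at $o$, under the auxiliary lengths.

We have $x_o\le\Delta$. If $|Q|\ge2$, this holds because an edge of $B$ at $o$ has length at most $\Delta$. If $Q=\{o\}$, then $R=\{o\}$ because $G$ is $2$-connected, and it holds because $o\notin Z$. Every other vertex of $B$ has $x$-value at most the length of its parent edge. So every root path of $B$ has $x$-value at most $2\Delta$.

For $v\in Q$, let $P_v$ be the root path of $v$. It clearly satisfies (c).

For $v\in R\setminus Q$, let $I$ be the component of $G-Q$ containing $v$, and let $N$ be the set of faces incident to $I$. Let $\partial N$ be the set of edges with exactly one incident face in $N$. Such an edge has no end in $I$ but lies on a triangle with a vertex of $I$, so both its ends are in $Q$. As a sum of face boundaries, $\partial N$ is an even subgraph of $G[Q]$. It is therefore a sum of fundamental cycles of $B$.

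The faces at $v$ belong to $N$, and the faces at $s$ do not. A dual path from the former to the latter crosses $\partial N$ an odd number of times. It thus crosses some fundamental cycle $\gamma$ an odd number of times, and this cycle separates $v$ from $s$.

Let $P_v$ be the union of the root paths of the two ends of the non-tree edge of $\gamma$. Then $P_v$ is connected, contains $o$ and all vertices of $\gamma$, and has $x(P_v)\le4\Delta=\frac18$. A solution $W$ that avoids $P_v$ lies entirely on the side of $\gamma$ containing $s$. In $G-W$, the vertex $v$ can therefore reach $\gamma$, and from there $o$. This proves (c). ∎

### 4.2 Serving Half of Every Region

*Proof of Lemma 6.* Apply Lemma 8. Regions contained in $Z$ need no further work. For each other region $R$, define a new normal instance on $G$, with the same root and lengths. Its weights and service costs are
$$w_R(u)=\begin{cases}w(u)+8\displaystyle\sum_{v\in R:\ u\in P_v}\mu(v)&\text{if }u\in R,\\[2pt] 0&\text{otherwise,}\end{cases}\qquad f_R(u,v)=\begin{cases}f(u,v)&\text{if }v\in R,\\ 0&\text{otherwise.}\end{cases}$$
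Note that $w_R(s)=0$. Run Theorem 2 on this instance with the center of $R$. Let $W_R$ and $K_R$ be the resulting solution and component, and put
$$\tau_R=w_R(W_R)+\sum_{v\in K_R\cap R}f(W_R,v).$$

*The test.* By Theorem 2, $\tau_R$ is at most twice the new cost of any solution. So the following is a valid inequality in the variables $(\bar x,\bar y)$:
$$\sum_{u\in R}w_R(u)\,\bar x_u+\sum_{v\in R}\bar y_v\ \ge\ \tau_R/2 .$$
If $(x,y)$ violates it for some region, we return it. Otherwise, for every region under consideration,
$$\tau_R\le2\Big(\mu(R)+8\sum_{v\in R}\mu(v)\,x(P_v)\Big)\le4\,\mu(R).\tag{2}$$

*The next stage.* Set
$$F'=F\cup Z\cup\bigcup_R\,(W_R\cap R),\qquad U'=\bigcup_R\,\big(R\setminus(K_R\cup F')\big).$$
From any vertex of $W_R\cap R$, follow a path in $W_R$ toward $s$ until it first leaves $R$. By Lemma 8(b), the leaving edge has an end in $F\cup Z$. Together with Lemma 8(a), this shows that $F'$ is a solution.

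Let $v\in U'\cap R$ have a neighbor $v'\notin F'$. By Lemma 8(b), $v'$ lies in $R$. If $v'$ were in $K_R$, then so would be $v$, since $v\notin W_R$. Hence $v'\in U'$. Thus $U'$ is a union of components of $G-F'$, and $(F',U')$ is a stage.

*The remaining mass.* By Lemma 8(c), $W_R$ meets the probe of every $v\in R\setminus K_R$. With (2), this gives
$$8\,\mu(R\setminus K_R)\le w_R(W_R)\le\tau_R\le4\,\mu(R).$$
Summing over the regions yields $\mu(U')\le\frac12\mu(U)$.

*The cost.* A vertex $v\in U\setminus U'$ either lies in $F'$ and pays nothing, or lies in $K_R\cap R$ for some $R$. In the latter case we claim that $f(F',v)\le f(W_R,v)$.

Let $u\in W_R$ attain $f(W_R,v)$. If $u\in R$, then $u\in F'$. Otherwise a shortest path from $u$ to $v$ enters $R$, and by Lemma 8(b) it contains a vertex $z\in F\cup Z$. Then $d(z,v)\le d(u,v)$, and (1) proves the claim.

Since $w\le w_R$ on $R$, we conclude that
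$$w(F'\setminus F)+\sum_{v\in U\setminus U'}f(F',v)\ \le\ w(Z)+\sum_R\tau_R\ \le\ (64\beta+36)\,\mu(U).\qquad∎$$

## References

- [AGG+19] I. Abraham, C. Gavoille, A. Gupta, O. Neiman, K. Talwar. Cops, robbers, and threatening skeletons: Padded decomposition for minor-free graphs. *SIAM J. Comput.*, 2019.
- [ASS17] H.-C. An, M. Singh, O. Svensson. LP-based algorithms for capacitated facility location. *SIAM J. Comput.*, 2017.
- [BC26] R. Browne, H.-C. Chang. Single-criteria metric $r$-dominating set problem via minor-preserving support. arXiv:2604.00219, 2026.
- [BDHM16] M. Bateni, E. Demaine, M. Hajiaghayi, D. Marx. A PTAS for planar group Steiner tree via spanner bootstrapping and prize collecting. *STOC*, 2016.
- [BKM09] G. Borradaile, P. Klein, C. Mathieu. An $O(n\log n)$ approximation scheme for Steiner tree in planar graphs. *ACM Trans. Algorithms*, 2009.
- [CCK+16] V. Cohen-Addad, É. Colin de Verdière, P. Klein, C. Mathieu, D. Meierfrankenfeld. Approximating connectivity domination in weighted bounded-genus graphs. *STOC*, 2016.
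- [CFLP00] R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. *SODA*, 2000.
- [CJK+24] C. Chekuri, R. Jain, S. Kulkarni, D. W. Zheng, W. Zhu. From directed Steiner tree to directed polymatroid Steiner tree in planar graphs. arXiv:2407.01904, 2024.
- [CS89] J. Current, D. Schilling. The covering salesman problem. *Transportation Science*, 1989.
- [DHH85] G. Dantzig, A. Hoffman, T. C. Hu. Triangulations (tilings) and certain block triangular matrices. *Math. Programming*, 1985.
- [DHK14] E. Demaine, M. Hajiaghayi, P. Klein. Node-weighted Steiner tree and group Steiner tree in planar graphs. *ACM Trans. Algorithms*, 2014.
- [DJM+20] V. Dujmović, G. Joret, P. Micek, P. Morin, T. Ueckerdt, D. Wood. Planar graphs have bounded queue-number. *J. ACM*, 2020.
- [DT17] A. Dumitrescu, C. Tóth. Constant-factor approximation for TSP with disks. In *A Journey Through Discrete Mathematics*, Springer, 2017.
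- [Fil19] A. Filtser. On strong diameter padded decompositions. *APPROX*, 2019.
- [FKS19] E. Fox-Epstein, P. Klein, A. Schild. Embedding planar graphs into low-treewidth graphs with applications to efficient approximation schemes for metric problems. *SODA*, 2019.
- [FM23] Z. Friggstad, R. Mousavi. An $O(\log k)$-approximation for directed Steiner tree in planar graphs. arXiv:2302.04747, 2023.
- [GK98] S. Guha, S. Khuller. Approximation algorithms for connected dominating sets. *Algorithmica*, 1998.
- [GLS88] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- [HK03] E. Halperin, R. Krauthgamer. Polylogarithmic inapproximability. *STOC*, 2003.
- [Kle08] P. Klein. A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. *SIAM J. Comput.*, 2008.
- [Knu77] D. Knuth. A generalization of Dijkstra's algorithm. *Inform. Process. Lett.*, 1977.
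- [KPR93] P. Klein, S. Plotkin, S. Rao. Excluded minors, network decomposition, and multicommodity flow. *STOC*, 1993.
- [Mit10] J. Mitchell. A constant-factor approximation algorithm for TSP with pairwise-disjoint connected neighborhoods in the plane. *SoCG*, 2010.
- [MP15] D. Marx, Mi. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. *ESA*, 2015.
- [PLW18] Mi. Pilipczuk, E. J. van Leeuwen, A. Wiese. Quasi-polynomial time approximation schemes for packing and covering problems in planar graphs. arXiv:1807.07626, 2018.
- [PS21] Mi. Pilipczuk, S. Siebertz. Polynomial bounds for centered colorings on proper minor-closed graph classes. *J. Combin. Theory Ser. B*, 2021.

## A Missing Proofs

### A.1 Connected Service: Proof of Theorem 1

Put $C=1+4C_1$. We may assume that the optimum is finite and that $G$ has at least four vertices.

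*Making the instance normal.* Add edges to obtain a simple triangulation. Subdivide every added edge, and place a new vertex in every non-triangular face, adjacent to all vertices of that face. The result is a simple triangulation that contains the original graph as an induced subgraph. New vertices get weight $\infty$ and $f_v\equiv0$. New edges get length $\infty$ in both directions. The sets of finite cost and their costs are unchanged. Let $n$ be the new number of vertices.

Define $f(u,v)=f_v(d(u,v))-f_v(0)$. This lowers the cost of every set by the same nonnegative amount, so a $C$-approximation for the new costs is one for the old costs.

Keeping $f$ fixed, replace each finite length $\ell$ by $n\ell+1$. Replace each infinite length by a number larger than the sum of the new finite lengths. A strict inequality between two old distances remains strict, so (1) holds for the new distances.

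Next replace every infinite weight and service cost by a single integer greater than $C$ times the sum of all finite weights and service costs. This preserves (1), and no $C$-approximation pays this amount. Finally, try every vertex as the root $s$ and keep the best result. It remains to approximate a normal instance with integer data.

*The case $\mathrm{opt}=0$.* Here $w(s)=0$, and the component of $s$ in the subgraph induced by the zero-weight vertices has cost $0$. We test this set first. From now on $\mathrm{opt}\ge1$.

*The ellipsoid method.* Let $\eta=1/(n+w(V))$, let $z^*$ be the point of an optimal solution, and consider the box
$$X=z^*+[\eta/2,\eta]^{2n}.$$
Every point of $X$ has positive coordinates and total mass at most $\mathrm{opt}+1\le2\,\mathrm{opt}$. It also satisfies every valid inequality, since their coefficients are nonnegative.

Try every power of two $\Gamma$ from $1$ up to $2w(V)$. One of them satisfies $\mathrm{opt}\le\Gamma<2\,\mathrm{opt}$. For each $\Gamma$, run the central-cut ellipsoid method [GLS88], starting from a ball large enough to contain $X$. Answer a query $(x,y)$ as follows.

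- If a coordinate is less than $\eta/2$, or if $\mu(V)>2\Gamma$, return that violated constraint.
- Otherwise apply Theorem 3. Return its inequality, or stop with its solution.

For the right value of $\Gamma$, every returned inequality holds on $X$. The volume of $X$ is $(\eta/2)^{2n}$, so the method can receive only polynomially many such inequalities. We abandon any run that exceeds this bound. The run with the right $\Gamma$ therefore stops with a solution of cost at most
$$w(s)+2C_1\Gamma\le(1+4C_1)\,\mathrm{opt}.$$
The method rounds its query points to polynomially many bits, so each query takes expected polynomial time. Randomness affects only the running time. ∎
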